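\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bfseries Maximum relative distance between real rank-$r$ and rank-one tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact exponential rate of the minimal ratio between spectral and Frobenius norm is determined for real tensors of rank $r$ and order $d$. Uniformly in $d$, the squared ratio equals $e^{o(r)}\max_{1\le K\le3}K^{-r}(1-(3-K)^2/8)^d$, for symmetric as well as for general tensors. In particular, the infimum of the ratio over all orders is $3^{-r/2+o(r)}$. For symmetric tensors it is $3^{-r/2}$ up to a polynomial factor.
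\end{abstract}

\section{Introduction}

For a matrix of rank $r$, the singular value decomposition shows that the spectral norm is at least $1/\sqrt r$ times the Frobenius norm. We study the corresponding question for real tensors of order $d$. In view of the identity
\begin{equation}\label{eq:dist}
\min_{\rank B\le1}\frac{\|A-B\|_F}{\|A\|_F}=\sqrt{1-\frac{\|A\|_\sigma^2}{\|A\|_F^2}},
\end{equation}
it asks how far a tensor of rank $r$ can be from the rank-one tensors.

Without a rank constraint, the minimum of $\|A\|_\sigma/\|A\|_F$ is the best rank-one approximation ratio of the tensor space; see \cite{Qi,LNSU,KT}. Agrachev, Kozhasov and Uschmajew~\cite{AKU} showed that for binary forms it equals $2^{-(d-1)/2}$ and is attained by the Chebyshev form, a combination of $d$ real powers. Random tensors of bounded rank are considered in~\cite{DM}. The closest earlier work is by Eisenmann and Uschmajew~\cite{EU}, who asked for the dependence on the rank and solved the case $r=2$. They found the sharp bound $(1-1/d)^{(d-1)/2}$ for symmetric and for general real tensors, with equality for the tensor $W_d=d\,e_1^{d-1}e_2$ of border rank two.

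In this work we treat all ranks and all orders. The answer is governed by the function
\[
\Phi(r,d)=\min_{1\le K\le3}K^r\gamma(K)^d,\qquad \gamma(K)=\frac{8}{8-(3-K)^2}.
\]
Throughout, $C$ denotes positive absolute constants, and $r\ge2$ unless stated otherwise. Our first result concerns symmetric tensors.

\begin{thm}\label{thm:sym}
Let $A$ be a real symmetric tensor of order $d$ and real symmetric border rank at most $r$. Then
\begin{equation}\label{eq:sym}
\|A\|_\sigma\ge e^{-C\log^2r}\,\Phi(r,d)^{-1/2}\|A\|_F
\end{equation}
and
\begin{equation}\label{eq:free}
\|A\|_\sigma\ge r^{-C}\,3^{-r/2}\|A\|_F.
\end{equation}
Conversely, for $k=\min\{r-1,d\}$ the tensor
\[
W_{k,d}=\frac1{k!}\frac{\partial^k}{\partial s^k}\Big((1-s^2)e_1+2se_2\Big)^{d}\Big|_{s=0}
\]
has real symmetric border rank at most $r$ and satisfies $\|W_{k,d}\|_\sigma\le Cr^{3/4}\Phi(r,d)^{-1/2}\|W_{k,d}\|_F$.
\end{thm}

Here $u^d=u\otimes\dots\otimes u$, so that $W_{1,d}=2W_d$. The proof is given in section~\ref{sec:proof}. It relies on a positivity property of sums of powers which is not available for nonsymmetric tensors. In section~\ref{sec:nonsym} we show by a different argument that the exponential rate is nevertheless the same.

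\begin{thm}\label{thm:gen}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that every real $n_1\times\dots\times n_d$ tensor $A$ of real border rank at most $r$ satisfies
\[
\|A\|_\sigma\ge c_\varepsilon e^{-\varepsilon r}\,\Phi(r,d)^{-1/2}\|A\|_F .
\]
The constant $c_\varepsilon$ does not depend on $r$, $d$ or $n_1,\dots,n_d$.
\end{thm}

By~\eqref{eq:dist}, the two theorems have the following geometric form.

\begin{thm}
As $r\to\infty$, and uniformly in $d$,
\[
\sup_{\substack{A\ne0\\ \rank A\le r}}\ \min_{\rank B\le1}\frac{\|A-B\|_F}{\|A\|_F}=\sqrt{1-\frac{e^{o(r)}}{\Phi(r,d)}},
\]
where $A$ ranges over the real tensors of any format $n_1\times\dots\times n_d$ with $n_i\ge2$. For symmetric tensors and symmetric rank, $o(r)$ can be replaced by $O(\log^2r)$.
\end{thm}

The function $\Phi$ is explicit. The derivative of $\log(K^r\gamma(K)^d)$ has the sign of $r/d-\psi(K)$, where
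\[
\psi(K)=\frac{2K(3-K)}{6K-K^2-1}=1-\frac{K-1/K}{6-K-1/K}
\]
decreases from $\psi(1)=1$ to $\psi(3)=0$. Hence $\Phi(r,d)=2^d$ for $r\ge d$, and otherwise the minimizer solves $\psi(K)=r/d$. Moreover, $\log K\ge\log3-(3-K)$ and $\log\gamma(K)\ge(3-K)^2/8$ give $3^re^{-2r^2/d}\le\Phi(r,d)\le3^r$. So~\eqref{eq:free} is sharp up to a power of $r$ as soon as $d\ge r^2$. For $r\to\infty$, the $r$-th root of the minimal ratio tends to
\[
\tfrac1{\sqrt2}\approx0.7071\ \text{ if } d=r,\qquad \big(\tfrac4{27}\big)^{1/4}\approx0.6204\ \text{ if } d=2r,\qquad \tfrac1{\sqrt3}\approx0.5774\ \text{ if } d/r\to\infty.
\]
Our results are sharp in this asymptotic sense. Unlike~\cite{EU} for $r=2$, they do not give the exact minimum for a fixed rank.

\subsection*{Notation}

Complex tensors will be needed in the proofs. Their Frobenius inner product $\langle\cdot,\cdot\rangle$ is linear in the first argument, and for a Hermitian operator $T$ we write $T[B]=\langle TB,B\rangle$. A \emph{point} is a tuple $z=(z_1,\dots,z_d)$ of unit vectors, and $A(z)$ is the value of the multilinear form of $A$. We put
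\[
\|A\|_\sigma=\max_{x\text{ real point}}|A(x)|,\qquad \|A\|_\C=\max_{z\text{ complex point}}|A(z)|,
\]
so that $\|A\|_\sigma\le\|A\|_\C\le\|A\|_F$. For symmetric $A$ let $p_A(u)=A(u,\dots,u)$. If $A$ is real and symmetric, then by Banach's theorem~\cite{Ba}, which holds over both fields, the two spectral norms are the maxima of $|p_A|$ on the real and on the complex unit sphere. An \emph{$r$-term tensor} is a complex linear combination of at most $r$ real rank-one tensors. By continuity, all lower bounds need only be proved for rank instead of border rank.

For a point $z$ let $N_z=\sum_i(I-z_iz_i^*)$, where the $i$-th term acts on mode $i$. The component $A_\ell$ of $A$ in the eigenspace of $N_z$ for the eigenvalue $\ell$ is its \emph{part of degree $\ell$ at $z$}. We write $\Pi_z^mA=A_0+\dots+A_m$, and say that $A$ has degree at most $m$ at $z$ if $\Pi_z^mA=A$. Finally, $(n)_\ell=n(n-1)\cdots(n-\ell+1)$, which is at least $(n/e)^\ell$ for $\ell\le n$.

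\section{Proof of the main result}\label{sec:proof}

We begin in section~\ref{sec:W} with the tensor $W_{k,d}$. In section~\ref{sec:complex} we show that the Frobenius norm exceeds the complex spectral norm by at most a quasi-polynomial factor. The exponential loss therefore comes entirely from the passage from complex to real points. A rough estimate for this passage is given in section~\ref{sec:rough}. The sharp rate is obtained first for tensors of small degree at a real point (section~\ref{sec:degree}) and then for sums of real powers (section~\ref{sec:powers}), which proves~\eqref{eq:sym}. Section~\ref{sec:free} contains the proof of~\eqref{eq:free}.

\subsection{The ratio for tensor $W_{k,d}$}\label{sec:W}

As a limit of divided differences, $W_{k,d}$ has real symmetric border rank at most $k+1$. Since $\Phi(r,d)\le3\Phi(k,d)$ for $k=\min\{r-1,d\}$, the last assertion of Theorem~\ref{thm:sym} follows from the next statement.

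\begin{prop}
For $1\le k\le d$ we have $\Phi(k,d)\|W_{k,d}\|_\sigma^2\le Ck^{3/2}\|W_{k,d}\|_F^2$.
\end{prop}

\begin{proof}
The expression $(1-s^2)\cos\theta+2s\sin\theta$ is the quadratic form of an orthogonal matrix evaluated at $(1,s)$. Its modulus is thus at most $1+|s|^2$ for complex $s$, and Cauchy's estimate gives
\begin{equation}\label{eq:Wspec}
\|W_{k,d}\|_\sigma^2\le(1+y)^{2d}y^{-k}\quad\text{for all }y>0.
\end{equation}
Reading off the entries, we also find
\[
\|W_{k,d}\|_F^2=\sum_{m+2j=k}\binom dm4^m\binom{d-m}j^2.
\]
Let $\psi(K)=k/d$, $\xi=(3-K)/(3K-1)\in(0,1]$ and $H=1+6\xi+\xi^2$. Substitution shows
\[
H=\gamma(K)(1+K\xi)^2,\qquad 2\xi(3+\xi)/H=k/d.
\]
Put $p=4\xi/H\le\frac12$, $q=\xi/(1+\xi)\le\frac12$, and let $b(m;n,p)=\binom nmp^m(1-p)^{n-m}$. Then the term of the sum with index $(m,j)$ equals
\[
H^d\xi^{-k}\,b(m;d,p)\,b(j;d-m,q)^2.
\]
We have $dp=2k/(3+\xi)\in[k/2,2k/3]$ and $dp+2d(1-p)q=k$. Choose $m\equiv k\pmod2$ with $|m-dp|\le1$. Then $|j-(d-m)q|\le1$. Both binomial distributions have variance of order $k$, so by Stirling's formula both probabilities are at least $1/(C\sqrt k)$ once $k$ exceeds an absolute constant. Now~\eqref{eq:Wspec} with $y=K\xi$ gives the claim. For bounded $k$ it is trivial, because $\Phi(k,d)\le3^k$.
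\end{proof}

\subsection{Reduction to the complex spectral norm}\label{sec:complex}

\begin{prop}\label{prop:complex}
A complex tensor $A$ of rank at most $r$ satisfies $\|A\|_F\le e^{C\log^2r}\|A\|_\C$. If $A$ is a symmetric tensor on $\C^n$, then also $\|A\|_F\le2^nr^C\|A\|_\C$.
\end{prop}

We will find a point at which a substantial part of $A$ has logarithmic degree. For this we use the two-copy operators of the product test of Harrow and Montanaro~\cite{HM}. The idea of contracting some modes in order to decouple the others is familiar from de Finetti arguments such as~\cite{BH}.

On two copies of the tensor space, let $P_i$ be the orthogonal projection which symmetrizes the two copies of mode $i$. For a set $S$ of modes put $P_S=\prod_{i\in S}P_i$ and $D_S=\prod_{i\in S}(2I-P_i)$. The subscript is omitted when $S$ contains all modes. If $M_S$ is the flattening of $B$ with row modes $S$ and $\rho_S=M_SM_S^*$, then the operator exchanging the two copies of the modes in $S$ has the value $\tr\rho_S^2$ at $B\otimes B$.

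\begin{lm}\label{lm:trunc}
For every tensor $B$ there is a point $z$ such that for all $m$ the tensor $B'=\Pi_z^mB$ satisfies
\[
\|B\otimes B-B'\otimes B'\|_F^2\le2(4/5)^{m/3}D[B\otimes B].
\]
If $B$ is symmetric, all $z_i$ can be chosen equal.
\end{lm}

\begin{proof}
Let $\|B\|_F=1$, put $X=D[B\otimes B]$, and let $z_i$ be a dominant eigenvector of $\rho_{\{i\}}$. Then
\[
N_z[B]\le\sum_i(1-\tr\rho_{\{i\}}^2)=2\sum_i(I-P_i)[B\otimes B].
\]
Since $D=2^{\sum_i(I-P_i)}$, Jensen's inequality gives $2^{-N_z}[B]\ge2^{-(N_z[B])}\ge X^{-2}$.

With $Q_i=I-z_iz_i^*$ we have the operator inequality $2^{-Q_i}\otimes(5/4)^{Q_i}\le2I-P_i$. This is clear on $z_i\otimes z_i$ and on $z_i^\perp\otimes z_i^\perp$. On the span of $z_i\otimes u$ and $u\otimes z_i$, for a unit vector $u\perp z_i$, the difference of the two sides is the positive semidefinite matrix $\left(\begin{smallmatrix}1/4&-1/2\\-1/2&1\end{smallmatrix}\right)$. Taking the tensor product over $i$ yields $2^{-N_z}[B]\cdot(5/4)^{N_z}[B]\le X$, and so $(5/4)^{N_z}[B]\le X^3$. Therefore
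\[
\|B-B'\|_F^2\le\min\{1,(4/5)^mX^3\}\le(4/5)^{m/3}X.
\]
The left side of the assertion equals $1-\|B'\|_F^4\le2\|B-B'\|_F^2$.
\end{proof}

\begin{lm}\label{lm:low}
If $A$ has rank at most $r$, there are a point $z$ and $m_0\le C\log r$ with $\|\Pi_z^{m_0}A\|_F\ge r^{-C}\|A\|_F$. If $A$ is symmetric, the $z_i$ can be chosen to take at most two values.
\end{lm}

\begin{proof}
Let $\|A\|_F=1$ and $\Omega=P(A\otimes A)$. Then $\|\Omega\|_F^2=2^{-d}\sum_S\tr\rho_S^2\ge1/r$. The average of $P_SD_{S^c}$ over all $S$ is the identity, so we can fix $S$ with
\[
(P_SD_{S^c}+P_{S^c}D_S)[A\otimes A]\le2.
\]
Regard $\Omega$ as a matrix whose row modes are both copies of $S$. It has rank at most $r^2$, and hence its largest singular value satisfies $s\ge r^{-3/2}$. Let $s\,a\otimes b$ be the corresponding term of its singular value decomposition.

By Schur's lemma, a multiple $\mu$ of the invariant measure on unit rank-one tensors $x$ with modes $S$ satisfies $\int(x\otimes x)(x\otimes x)^*d\mu=P_S$. Put $A_x=(x^*\otimes I)A$, $f(x)=\langle x\otimes x,a\rangle$ and
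\[
\tilde b=\int f(x)\,A_x\otimes A_x\,d\mu.
\]
Then $P_{S^c}\tilde b=sb$, and
\[
\int|f|^2d\mu\le1,\qquad\int\|A_x\|_F^4\,d\mu\le1,\qquad\int D_{S^c}[A_x\otimes A_x]\,d\mu\le2.
\]
In particular, $\int|f|\,\|A_x\|_F^2\,d\mu\le1$. Let $b'$ arise from $\tilde b$ by replacing each $A_x$ with its truncation from Lemma~\ref{lm:trunc}. Both $\tilde b$ and $b'$ have norm at most one, and $\|\tilde b-b'\|_F\le2(4/5)^{m/6}$ by the Cauchy--Schwarz inequality. Define $\tilde a$ and $a'$ in the same way with $S$ and $S^c$ exchanged. Since $\langle\Omega,\tilde a\otimes\tilde b\rangle=s^3$, a suitable $m\le C\log r$ gives $|\langle\Omega,a'\otimes b'\rangle|\ge s^3/2$.

Now $a'\otimes b'$ is an integral, with total absolute weight at most one, of tensors $Y\otimes Y$, where $Y$ is a unit tensor of degree at most $2m$ at some point $z$. For one of them,
\[
s^3/2\le|\langle\Omega,Y\otimes Y\rangle|=|\langle A\otimes A,P(Y\otimes Y)\rangle|\le\|\Pi_z^{4m}A\|_F^2.
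\]
The last step holds because $P$ preserves the sum of the degrees of the two copies. If $A$ is symmetric, so are its contractions, and $z_i$ is constant on $S$ and on $S^c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Take $z$ and $m_0$ from Lemma~\ref{lm:low}. For the first claim it suffices to show $\|A_\ell\|_F^2\le(e^2r)^\ell\|A\|_\C^2$, which is clear for $\ell=0$. For $\ell\ge1$ we use color coding~\cite{AYZ}. The tensor $A_\ell$ is an orthogonal sum of parts indexed by the $\ell$-sets of modes in which the factor lies in $z_i^\perp$. Under a random coloring $\chi$ of the modes with $\ell$ colors, such a set receives all colors with probability $\ell!/\ell^\ell\ge e^{-\ell}$. Fix $\chi$ such that these sets carry at least the fraction $e^{-\ell}$ of $\|A_\ell\|_F^2$.

For $u_i\in z_i^\perp$ consider the coefficient of $t_1\cdots t_\ell$ in $\langle\bigotimes_i(z_i+t_{\chi(i)}u_i),A\rangle$. It is an $\ell$-linear form $\hat A$ in the vectors $(u_i)_{\chi(i)=p}$, $p=1,\dots,\ell$, and $\|\hat A\|_F^2\ge e^{-\ell}\|A_\ell\|_F^2$. Cauchy's estimate on $|t_p|=1$ gives $\|\hat A\|_\C^2\le e^\ell\|A\|_\C^2$. Finally, $\hat A$ has rank at most $r$, and hence at most $r^\ell$ nonzero entries in suitable orthonormal bases. Thus $\|\hat A\|_F^2\le r^\ell\|\hat A\|_\C^2$, as required.

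In the symmetric case let $z'$ and $z''$ occur $d'$ and $d''$ times in $z$. Consider
\[
G(y)=\big\langle(z'+y'/\sqrt{d'})^{d'}\otimes(z''+y''/\sqrt{d''})^{d''},A\big\rangle=\sum_\alpha G_\alpha y^\alpha
\]
in orthonormal coordinates $y=(y',y'')$ on $z'^\perp\oplus z''^\perp$, omitting a factor of order zero. Since $|G(y)|\le e^{\|y\|^2/2}\|A\|_\C$, Cauchy's estimate with $|y_j|^2=\alpha_j$ gives $\alpha!|G_\alpha|^2\le e^{|\alpha|}\|A\|_\C^2$. The entries of $A$ of type $\alpha=(\alpha',\alpha'')$ contribute
\[
\alpha!\,|G_\alpha|^2\,\frac{d'^{|\alpha'|}\,d''^{|\alpha''|}}{(d')_{|\alpha'|}(d'')_{|\alpha''|}}\le e^{2|\alpha|}\|A\|_\C^2
\]
to $\|A\|_F^2$. There are at most $2^{2n+m_0}$ types with $|\alpha|\le m_0$, which proves the second claim.
\end{proof}

\subsection{A rough comparison of the two spectral norms}\label{sec:rough}

Up to a phase, each vector of a complex point $z$ can be written as
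\[
z_i=(x_i+\mathrm i\tau_iy_i)/\sqrt{1+\tau_i^2}
\]
with real orthonormal $x_i,y_i$ and $0\le\tau_i\le1$. (We may assume that all $n_i\ge2$.) We call $\Lambda(z)=\sum_i\tau_i^2$ the \emph{weight} of $z$. Projecting each mode onto the span of $x_i$ and $y_i$ preserves $A(z)$, and increases neither the number of terms nor any of the three norms. When estimating $A(z)$ we can therefore assume that $A$ has format $2\times\dots\times2$.

\begin{lm}\label{lm:rough}
There is an absolute constant $C_0$ such that every nonzero $r$-term tensor $A$, $r\ge1$, has the following properties.
\begin{itemize}
\item[(a)] If $|A(z)|=\|A\|_\C$, then $\Lambda(z)\le C_0r$.
\item[(b)] $\|A\|_F\le e^{C_0r}\|A\|_\sigma$.
\item[(c)] $|A(z)|\le e^{C_0\sqrt{r\Lambda(z)}}\|A\|_\sigma$ for every point $z$.
\end{itemize}
\end{lm}

\begin{proof}
We first show by induction on $d$ that
\[
|A(z)|^2\le2^{r-1}\|A\|_F^2\prod_i(1-\tau_i^2/4).
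\]
The case $d=0$ is trivial. Let $v,v^\perp$ be an orthonormal basis of $\R^2$, with $v$ parallel to the first factor of one of the terms. Then $A=v\otimes B+v^\perp\otimes B'$, where $B$ is an $r$-term and $B'$ an $(r-1)$-term tensor. The induction step follows from the Cauchy--Schwarz inequality, because
\[
|z_1^Tv|^2+\tfrac12|z_1^Tv^\perp|^2=1-\tfrac12|z_1^Tv^\perp|^2\le1-\tau_1^2/4.
\]
Together with Proposition~\ref{prop:complex}, whose first claim is trivial for $r=1$, this proves (a).

Next let $\Lambda=\Lambda(z)$ and $g(t)=e^{-\Lambda t^2/2}A(x_1+t\tau_1y_1,\dots,x_d+t\tau_dy_d)$. This entire function satisfies $|g(t)|\le e^{\Lambda(\operatorname{Im}t)^2}\|A\|_\C$. It is bounded by $\|A\|_\sigma$ on $\R$, and $|g(\mathrm i)|\ge|A(z)|$. The three lines theorem on the strip $0\le\operatorname{Im}t\le R$ gives
\[
|A(z)|\le\|A\|_\sigma^{1-1/R}\|A\|_\C^{1/R}e^{\Lambda R}\quad\text{for all }R\ge1.
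\]
For a maximizer $z$ and $R=2$ we obtain $\|A\|_\C\le e^{4\Lambda}\|A\|_\sigma$, and (b) follows from (a) and Proposition~\ref{prop:complex}. For (c), take $R=\sqrt{r/\Lambda}$ if $0<\Lambda\le r$, and use (b) directly if $\Lambda>r$. The case $\Lambda=0$ is trivial.
\end{proof}

\subsection{Tensors of small degree at a real point}\label{sec:degree}

The function $\gamma$ enters through the following weighted Bernstein--Walsh type estimate; see~\cite{ST} for this technique. If $z\in\C^2$ is not a multiple of a real vector, it is proportional to some $(1,\zeta)$ with $\zeta\notin\R$. Let $\nu_z$ be the distribution of the real unit vector proportional to $(1,t)$, taken up to sign, where $t$ has the Cauchy distribution with center $\operatorname{Re}\zeta$ and scale $|\operatorname{Im}\zeta|$. By conformal invariance of harmonic measure, $\nu_z$ does not depend on the choice of real orthonormal coordinates.

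\begin{prop}\label{prop:degree}
Let $1\le K\le3$.
\begin{itemize}
\item[(a)] If a complex $2\times\dots\times2$ tensor $A$ of order $d$ has degree at most $m$ at a real point, then $\|A\|_\C\le K^{m/2}\gamma(K)^{d/2}\|A\|_\sigma$.
\item[(b)] If a binary form $f$ of degree $d$ is divisible by the $(d-m)$-th power of a real linear form, then for every unit vector $z$ as above, $|f(z)|\le\sqrt3\,K^{m/2}\gamma(K)^{d/2}\int|f|\,d\nu_z$.
\end{itemize}
\end{prop}

\begin{proof}
By continuity we may assume $K>1$. Let $J(w)=(w+1/w)/2$, and let $\omega$ be the harmonic measure of $\{|w|>1\}\cup\{\infty\}$ at $\mathrm i\sqrt K$. We have $J(\mathrm i\sqrt K)=\mathrm ib$ with $b=(K-1)/(2\sqrt K)$. If $p$ is a polynomial of degree at most $m$, then $w^{-m}p(J(w))$ is holomorphic in this domain. Hence
\begin{equation}\label{eq:BW}
\log|p(\mathrm ib)|\le\frac m2\log K+\int\log|p(J)|\,d\omega.
\end{equation}
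We claim that for all real $\alpha,\beta$,
\begin{equation}\label{eq:weight}
\int\log\big(1+(\alpha+\beta J)^2\big)\,d\omega\le\log\gamma(K)+\log(1+\alpha^2+\beta^2b^2).
\end{equation}
Under $\omega$ the function $J$ is real and symmetrically distributed, and
\[
(1+(\alpha+u)^2)(1+(\alpha-u)^2)\le(1+\alpha^2+u^2)^2.
\]
After rescaling $\beta$ it thus suffices to treat $\alpha=0$. Choose $h\ge0$ with $4h(1+h)=\beta^2$. On the unit circle, $1+\beta^2J^2=|1+h+hw^{-2}|^2$, and $1+h+hw^{-2}$ has no zeros in $|w|\ge1$. So the integral equals $\log(1+y)^2$ with $y=h(K-1)/K$, whereas $1+\beta^2b^2=1+(K-1)y+Ky^2$. Now~\eqref{eq:weight} follows from the identity
\[
\gamma(K)\big(1+(K-1)y+Ky^2\big)-(1+y)^2=\frac{\gamma(K)}8\big(3-K-(K+1)y\big)^2.
\]

For (a), rotate the real point to $(e_1,\dots,e_1)$. It suffices to consider $z_i$ proportional to $(1,\alpha_i+\mathrm i\beta_ib)$, since such points are dense. The value $p(t)$ of $A$ at the vectors $(1,\alpha_i+\beta_it)$ is a polynomial of degree at most $m$. For real $t$ it satisfies $|p(t)|^2\le\|A\|_\sigma^2\prod_i(1+(\alpha_i+\beta_it)^2)$. The claim follows from~\eqref{eq:BW} and~\eqref{eq:weight}.

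For (b), choose coordinates in which $f(1,t)$ has degree at most $m$, and let $z$ be proportional to $(1,\alpha+\mathrm i\beta b)$. Let $F(t)$ be the modulus of $f$ at the unit vector proportional to $(1,\alpha+\beta t)$. The same argument gives
\[
|f(z)|\le K^{m/2}\gamma(K)^{d/2}\exp\int\log F(J)\,d\omega.
\]
The Poisson kernel shows that $J$ has the density $\varrho(t)\,b/(\pi(t^2+b^2))$ on $(-1,1)$, where $\varrho(t)=\sqrt{(1+b^2)/(1-t^2)}$. Since $\sqrt{1-J^2}=|1-w^{-2}|/2$ on the circle, $\int\log\varrho(J)\,d\omega=\log\sqrt K$. By Jensen's inequality,
\[
\exp\int\log F(J)\,d\omega\le\sqrt K\int\frac{F(J)}{\varrho(J)}\,d\omega\le\sqrt3\int|f|\,d\nu_z.\qedhere
\]
\end{proof}

\subsection{Sums of real powers}\label{sec:powers}

Combined with Proposition~\ref{prop:complex}, the next statement proves~\eqref{eq:sym}.

\begin{prop}\label{prop:powers}
If $A$ has real symmetric rank at most $r$, $r\ge1$, then
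\[
\|A\|_\C\le\sqrt3\,(r+1)\,\Phi(r,d)^{1/2}\|A\|_\sigma.
\]
\end{prop}

We require a formula of Gross and Richards~\cite{GR}. For $k\le d$ and $t,a\in\R^{k+1}$, with Vandermonde determinants $\Delta$ and normalized Haar measure $dU$,
\begin{equation}\label{eq:GR}
\det\big[(1+t_ia_j)^d\big]_{i,j=0}^k=\Delta(t)\Delta(a)\prod_{j=0}^k\binom dj\int_{U(k+1)}\det\big(I+\diag(t)U\diag(a)U^*\big)^{d-k}dU.
\end{equation}
To check it, divide by the factors in front of the integral and expand in Schur polynomials. The Cauchy--Binet formula on the left, and the dual Cauchy identity with the hook-content formula on the right, both give $\prod_c(d-k-c)/(k+1+c)$ as the coefficient of $s_\lambda(t)s_\lambda(a)$. Here $c$ runs over the contents of the boxes of $\lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
Let $\|A\|_\C=|p_A(z)|$ with $\|z\|=1$. We can assume that $z$ is not a multiple of a real vector. Restricting to the plane spanned by its real and imaginary parts, we can also assume that $p_A$ is binary. If $r\ge d$, apply Proposition~\ref{prop:degree}(b) with $m=d$.

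Otherwise choose $k\in\{r-1,r\}$ such that $d-k$ is even. Then $p_A$ lies in the span of $k+1$ linearly independent real powers $\ell_0^d,\dots,\ell_k^d$. Let the real unit vectors $x_0,\dots,x_k$ maximize $|\det[\ell_j(x_i)^d]|$. Let $L_i(x)$ be this determinant with $x_i$ replaced by $x$, divided by the original determinant. Then $p_A=\sum_ip_A(x_i)L_i$, and $|L_i|\le1$ on the real unit circle.

Choose coordinates in which all $\ell_j$ and $x_i$ have a nonzero first entry, and apply~\eqref{eq:GR}. The determinant under the integral is a real affine function of each $t_i$, because the principal minors of a Hermitian matrix are real. Consequently each $L_i$ has the form
\[
L_i=\int q\,\ell_U^{\,d-k}\,dU
\]
with a real form $q$ of degree $k$ and real linear forms $\ell_U$. As $d-k$ is even, there is no cancellation in this integral at real arguments. Applying Proposition~\ref{prop:degree}(b) to each integrand therefore gives
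\[
|L_i(z)|\le\sqrt3\,K^{k/2}\gamma(K)^{d/2}\int|L_i|\,d\nu_z\le\sqrt3\,K^{r/2}\gamma(K)^{d/2}.
\]
It remains to sum over $i$ and minimize over $K$.
\end{proof}

\subsection{The bound independent of the order}\label{sec:free}

For tensors in $O(\log r)$ variables, \eqref{eq:free} follows from Propositions~\ref{prop:complex} and~\ref{prop:powers}. We reduce to this case by contractions. Each of them costs a power of $r$, but removes enough terms to pay for it.

Let $A\ne0$ be a combination of $r$ real powers $v_j^d$, and take $z$ and $m_0$ from Lemma~\ref{lm:low}. The real and imaginary parts of the $z_i$ span a space $U_0$ of dimension at most four. For a symmetric tensor $B$, let $B^{[q]}$ be its restriction to $U_0^\perp$ in the first $q$ modes and to $U_0$ in the others. A tensor of degree at most $m_0$ at $z$ has no component with more than $m_0$ modes in $U_0^\perp$. Hence for some $q\le m_0$,
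\[
\binom dq\|A^{[q]}\|_F^2\ge r^{-C}\|A\|_F^2.
\]

Fix a positive integer $n\le C\log r$ with $3^{n/2}\ge4eqr\sqrt{2q}$. We construct real unit vectors $u_1,u_2,\ldots\in U_0^\perp$ such that $B=A(u_1,\dots,u_s,\cdot,\dots,\cdot)$ has at most $r-sn$ terms, starting with $s=0$. Given $B$, let $U$ be spanned by the projections to $U_0^\perp$ of $n$ of its vectors $v_j$, or of all of them if there are fewer. We stop if restricting the first $q-s$ modes of $B^{[q-s]}$ to $U$ retains at least half of its squared norm. This happens at the latest for $s=q$. Otherwise, by symmetry, the part with first mode in $U^\perp$ carries at least the fraction $1/(2q)$. Since the flattenings have rank at most $r$, contraction with some unit vector $u_{s+1}\perp U_0+U$ retains at least the fraction $1/(2qr)$. This contraction removes $n$ terms.

After stopping, let $g$ be the linear map which equals $I$ on $U_0$, $\frac12I$ on $U$, and zero on $(U_0+U)^\perp$. Define $\tilde B$ by $p_{\tilde B}(x)=d^{s/2}p_B(gx)$. It has at most $n+4$ variables and $r-sn$ terms. Using $d^s\binom{d-s}{q-s}\ge\binom dq$, we get
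\begin{equation}\label{eq:BF}
\|\tilde B\|_F^2\ge\tfrac12\,4^{-q}(2qr)^{-s}\binom dq\|A^{[q]}\|_F^2\ge r^{-C}(2qr)^{-s}\|A\|_F^2.
\end{equation}
We also claim that
\begin{equation}\label{eq:Bs}
\|\tilde B\|_\sigma\le C(4eq\sqrt r)^s\|A\|_\sigma,
\end{equation}
which is clear for $s=0$. For $s\ge1$ let $x\in U_0+U$ be a unit vector, and let $h=\sum_jt_ju_j/\sqrt d$ with complex $t_j$ of modulus $1/(4s\sqrt r)$. Then $\|h\|^2\le1/(16rd)$. Since $h\perp U_0$, we have $\frac1{16}\le\|gx+h\|^2\le1+2\|h\|^2$. The point consisting of $d$ copies of the normalization of $gx+h$ has weight at most $2d\|h\|^2/\|gx+h\|^2\le2/r$. So $|p_A(gx+h)|\le C\|A\|_\sigma$ by Lemma~\ref{lm:rough}(c). The coefficient of $t_1\cdots t_s$ in $p_A(gx+h)$ is $(d)_sd^{-s}p_{\tilde B}(x)$, and Cauchy's estimate gives~\eqref{eq:Bs}.

Finally, $\|\tilde B\|_F\le r^C3^{(r-sn)/2}\|\tilde B\|_\sigma$ by Propositions~\ref{prop:complex} and~\ref{prop:powers}. Together with~\eqref{eq:BF}, \eqref{eq:Bs} and the choice of $n$, this yields~\eqref{eq:free} and completes the proof of Theorem~\ref{thm:sym}.

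\section{Approximation ratio for nonsymmetric rank-$r$ tensors}\label{sec:nonsym}

For general tensors, Proposition~\ref{prop:powers} is replaced by the following estimate.

\begin{prop}\label{prop:gen}
For every $0<\varepsilon<1$ there is $C_\varepsilon$ such that all $r$-term tensors $A$ of order $d$ satisfy $\|A\|_\C\le C_\varepsilon e^{2\varepsilon r}\Phi(r,d)^{1/2}\|A\|_\sigma$.
\end{prop}

The idea is to process the modes in blocks, eliminating some of the terms in each block. We are free to choose these terms. We take them either well separated, or so close to each other within the block that Proposition~\ref{prop:degree}(a) becomes applicable. Two lemmas make this precise. In both, $n$ is arbitrary.

\begin{lm}\label{lm:cluster}
Let $V_1,\dots,V_m\in(\R^2)^{\otimes n}$ be unit rank-one tensors with $\|V_j-V_1\|_F\le\delta$, where $0<\delta\le1/(8m)$. Let $v$ be the point formed by the factors of $V_1$. Then every $B$ in their complex span satisfies
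\[
\|B-\Pi_v^{m+q}B\|_F\le(4m\delta)^q\|B\|_F\quad\text{for all integers }q\ge0.
\]
\end{lm}

\begin{proof}
We can assume $v=(e_1,\dots,e_1)$ and $\|B\|_F=1$. Then $B=\sum_j\lambda_j\bigotimes_i(e_1+a_j(i)e_2)$ with vectors $a_j\in\R^n$. From $\prod_i(1+a_j(i)^2)=\langle V_j,V_1\rangle^{-2}\le(1-\delta^2/2)^{-2}$ we get $\|a_j\|\le2\delta$. Define
\[
\mu_\ell(i_1,\dots,i_\ell)=\sum_j\lambda_ja_j(i_1)\cdots a_j(i_\ell)
\]
for distinct indices, and let $\mu_\ell$ be zero otherwise. Then $\|\mu_\ell\|_F=\sqrt{\ell!}\,\|B_\ell\|_F$. For $\ell>m$ and distinct indices,
\[
\sum_j\lambda_j\prod_{p\le m}\big(a_j(i_p)-a_p(i_p)\big)\prod_{p>m}a_j(i_p)=0,
\]
since the factor with $p=j$ vanishes. Expanding the first product gives
\[
\|\mu_\ell\|_F\le\sum_{s=1}^m\binom ms(2\delta)^s\|\mu_{\ell-s}\|_F\le\sum_{s=1}^m(\eta/2)^s\|\mu_{\ell-s}\|_F,\qquad\eta=4m\delta\le\tfrac12.
\]
The bound $\|\mu_\ell\|_F\le\sqrt{m!}\,\eta^{\ell-m}$ is trivial for $\ell\le m$, and hence follows for all $\ell$ by induction. Thus $\|B_\ell\|_F\le\eta^{\ell-m}$ for $\ell>m$. Summation over $\ell>m+q$ finishes the proof.
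\end{proof}

\begin{lm}\label{lm:select}
There is an absolute constant $C_1$ such that for every sufficiently large integer $M$ there is $r_0(M)$ with the following property. Any list of more than $r_0(M)$ unit rank-one tensors $V_j\in(\R^2)^{\otimes n}$ can be reordered such that
\[
\|B\|_\C\le e^{C_1\sqrt M}K^{m/2}\gamma(K)^{n/2}\|B\|_\sigma
\]
for all $m\le M$, all $B$ in the complex span of $V_1,\dots,V_m$, and all $1\le K\le3$.
\end{lm}

\begin{proof}
Put $\delta=e^{-\sqrt M}$ and $r_0(M)=M(9/\delta)^M$. Choose $M$ members of the list spanning a parallelepiped of maximal volume.

Suppose first that each of them has distance at least $\delta/4$ from the span of the other $M-1$. Then we put them first. For $B=\sum_{j\le M}\lambda_jV_j$ we have $|\lambda_j|\le4\|B\|_F/\delta$, and $\|B\|_F^2\le\sum_j|\lambda_j|\,\|B\|_\sigma$. Hence $\|B\|_F\le(4M/\delta)\|B\|_\sigma$, which suffices because $K,\gamma(K)\ge1$.

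Otherwise, by maximality of the volume, the whole list lies within distance $\delta/4$ of a subspace of dimension less than $M$. The unit ball of that subspace can be covered by at most $(9/\delta)^M$ balls of radius $\delta/4$. So there are $M$ members with mutual distances at most $\delta$, and we put these first. For large $M$ we have $4M\delta\le e^{-\sqrt M/2}\le\frac12$. Let $q=\lceil2C_0\sqrt M\rceil$ and $B'=\Pi_v^{m+q}B$. Lemmas~\ref{lm:cluster} and~\ref{lm:rough}(b) give
\[
\|B-B'\|_F\le e^{-C_0M}\|B\|_F\le\|B\|_\sigma.
\]
In particular $\|B'\|_\sigma\le2\|B\|_\sigma$. By Proposition~\ref{prop:degree}(a),
\[
\|B\|_\C\le\big(1+2\cdot3^{q/2}K^{m/2}\gamma(K)^{n/2}\big)\|B\|_\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Let $A\ne0$ and $|A(z)|=\|A\|_\C$. As explained in section~\ref{sec:rough}, we can assume the format $2\times\dots\times2$. Fix $K\in[1,3]$, write $\gamma=\gamma(K)$, and let $L\ge1$ be a large number depending only on $\varepsilon$. Put
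\[
M=\lceil8C_0^2L/\varepsilon^2\rceil,\qquad r_0=r_0(M),\qquad\kappa=e^\varepsilon\sqrt K,\qquad\Theta=18e^{C_1\sqrt M}/\varepsilon.
\]
Each mode contributes at most one to the weight of $z$. By Lemma~\ref{lm:rough}(a), we can therefore divide the modes into at most $C_0r/L+1$ consecutive blocks, on each of which $z$ has weight at most $2L$.

We claim the following. If $A'$ is an $r'$-term tensor on the last $b$ blocks, of order $d'$, and $z'$ is the corresponding part of $z$, then
\begin{equation}\label{eq:ind}
|A'(z')|\le e^{C_0r_0}\,\Theta^b\,\kappa^{r'}\gamma^{d'/2}\|A'\|_\sigma.
\end{equation}
This is trivial for $b=0$, and it follows from Lemma~\ref{lm:rough}(b) if $r'\le r_0$. We proceed by induction on $b$ and assume $r'>r_0$.

Let the first of the $b$ blocks have $n$ modes. Split accordingly $z'=(y,z'')$ and $A'=\sum_{j=1}^{r'}\lambda_jV_j\otimes V_j'$, with the $V_j$ normalized and ordered as in Lemma~\ref{lm:select}. Let $E_m$ be the complex span of $V_1,\dots,V_m$, equipped with $\|\cdot\|_\sigma$. The functional $B\mapsto B(y)$ on $E_m$ has norm at most
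\[
\beta_m=e^{C_1\sqrt M}e^{\varepsilon m/2}K^{m/2}\gamma^{n/2}.
\]
For $m\le M$ this is Lemma~\ref{lm:select}. For $m>M$ it follows from Lemma~\ref{lm:rough}(c), because then $C_0\sqrt{2Lm}\le\varepsilon m/2$.

By the Hahn--Banach theorem, this functional extends from $E_m$ to a functional $g_m$ on $E_{r'}$ of norm at most $\beta_m$. Put $g_0=0$ and $h_m=g_{m+1}-g_m$ for $0\le m<r'$. Then $h_m$ vanishes on $E_m$, and $\sum_mh_m$ is the evaluation at $y$. Hence
\[
A'(z')=\sum_{m<r'}A^{(m)}(z''),\qquad A^{(m)}=\sum_{j>m}\lambda_jh_m(V_j)V_j'.
\]
The tensor $A^{(m)}$ has only $r'-m$ terms. For a real point $x$ we have $A^{(m)}(x)=h_m(A'(\cdot,x))$, so that $\|A^{(m)}\|_\sigma\le(\beta_m+\beta_{m+1})\|A'\|_\sigma$. Moreover,
\[
\sum_{m\ge0}(\beta_m+\beta_{m+1})\kappa^{-m}\le\frac{(1+\kappa)\,e^{C_1\sqrt M}\gamma^{n/2}}{1-e^{-\varepsilon/2}}\le\Theta\gamma^{n/2}.
\]
Applying the induction hypothesis to each $A^{(m)}$ now proves~\eqref{eq:ind}.

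For fixed $\varepsilon$ we have $\log\Theta=O(\sqrt L)$, so we can choose $L$ with $C_0\log\Theta\le\varepsilon L$. Then~\eqref{eq:ind} for $A'=A$ gives
\[
\|A\|_\C\le e^{C_0r_0}\Theta\,e^{2\varepsilon r}K^{r/2}\gamma(K)^{d/2}\|A\|_\sigma.
\]
The factor $e^{C_0r_0}\Theta$ depends only on $\varepsilon$, and minimizing over $K$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We may assume $\varepsilon<1$. Combine Proposition~\ref{prop:complex} with Proposition~\ref{prop:gen} for $\varepsilon/3$, and note that $C\log^2r-\varepsilon r/3$ is bounded above.
\end{proof}

We do not know whether the subexponential factors in the order-independent bounds can be removed, that is, whether $\|A\|_\sigma\ge3^{-(r-1)/2}\|A\|_F$ holds for all real tensors of rank $r$. This is true for $r=2$ by~\cite{EU}, and the tensors $W_{k,d}$ show that the base $3$ cannot be lowered.

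\end{document}
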